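\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Zp}{\Z^{\wedge}_p}
\newcommand{\C}{{\mathcal C}}
\newcommand{\CA}{\overline{\C(A)}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Sm}{{\mathcal S}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The size of cellular generators of classes of groups}
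\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flores and Rodr\'{\i}guez proved that the closure of a group $A$ under direct limits and extensions is the closure of a single group $B$ under direct limits. We find the optimal bound for $|B|$ in every infinite cardinality: for $|A|\leq\kappa$ it is the cofinality of $\N^\kappa$. We also show that $B$ can be chosen countable exactly when the associated co-reflection preserves filtered direct limits, and we compute the least size of $B$ for every countable group $A$ that is abelian or has non-torsion abelianization.
\end{abstract}

\section{Introduction}

Once a class of objects is known to have a generator, it is natural to ask how large the generator has to be. We study this problem for two classes of groups that originate in Homotopy Theory. The \emph{cellular class} $\C(A)$ of a group $A$ is its closure under direct limits, by which we mean colimits of arbitrary small diagrams. The \emph{acyclic class} $\CA$ is its closure under direct limits and extensions.

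Following the work of Chach\'olski, Parent and Stanley on spaces \cite{CPS04}, Flores and Rodr\'{\i}guez showed in \cite{FR21} that $\CA$ always has a \emph{cellular generator}, that is, a group $B$ with $\CA=\C(B)$. In particular there is a co-reflection $D_A$ onto $\CA$. Their generator is the free product of all the groups of the class that are smaller than a suitable regular cardinal $\lambda$. If $|A|\leq\kappa$ with $\kappa$ infinite, the most economical choice $\lambda=\kappa^+$ gives $|B|\leq 2^\kappa$, and we know of no better general bound in the literature. Earlier generators for particular classes were built by Berrick--Casacuberta \cite{BC99} and Casacuberta--Rodr\'{\i}guez--Scevenels \cite{CRS99}. They are free products of continuum many groups, indexed by sequences of integers.

We denote by $\gamma(A)$ the least infinite cardinal $\mu$ such that $\CA$ has a cellular generator of cardinality at most $\mu$. For an infinite cardinal $\kappa$, let $\dd(\kappa)$ be the least size of a set of functions $\kappa\to\N$ such that every function $\kappa\to\N$ is bounded pointwise by one of them. Thus $\dd(\aleph_0)$ is the dominating number $\dd$. Our main result is the following.

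\begin{thmA}
Let $\kappa$ be an infinite cardinal. Then $\gamma(A)\leq\dd(\kappa)$ for every group $A$ with $|A|\leq\kappa$, and equality holds for some torsion-free abelian group of cardinality $\kappa$.
\end{thmA}

Diagonalization gives $\kappa<\dd(\kappa)\leq 2^\kappa$. It is consistent that $\aleph_1=\dd<2^{\aleph_0}$, and also that $\aleph_1<\dd<2^{\aleph_0}$ \cite{Bl10}. On the other hand, $\dd(\kappa)=2^\kappa$ whenever $\kappa^{\aleph_0}=\kappa$ (see \cite{Ha14}). Our second result describes the smallest value of $\gamma$.

\begin{thmB}
For any group $A$, the class $\CA$ has a countable cellular generator if and only if $D_A$ preserves filtered direct limits. This holds if $A$ is a free product of groups of type $F_3$, and in particular if $A$ is finite.
\end{thmB}

Recall that a group is of type $F_3$ if it has a classifying space with finite $3$-skeleton. Besides $\aleph_0$ and $\dd$, a third value occurs for countable groups. We write $\Zp$ for the $p$-adic integers.

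\begin{thmC}
Let $A$ be a countable group. If $A_\ab$ is not torsion, then
$$
\gamma(A)=\begin{cases}
\aleph_0 & \text{if }\Hom(A,\Z)\neq0,\\
\aleph_1 & \text{if }\Hom(A,\Z)=0\text{ and }\Hom(A,\Zp)\neq0\text{ for all primes }p,\\
\dd & \text{if }\Hom(A,\Zp)=0\text{ for some prime }p.
\end{cases}
$$
If $A$ is abelian and torsion, then $\gamma(A)=\dd$ when some primary component of $A$ is non-zero and divisible, and $\gamma(A)=\aleph_0$ otherwise.
\end{thmC}

For instance, $\gamma(\Q)=\gamma(\Z[1/p])=\gamma(\Z/p^\infty)=\dd$, while the group of rationals with square-free denominator has $\gamma=\aleph_1$. We do not know whether a countable group with torsion abelianization can consistently have a value strictly between $\aleph_1$ and $\dd$.

Section~\ref{background} contains preliminaries. The upper bound of Theorem~A is proved in Section~\ref{generating}, by replacing compact families of groups by their groups of sections. Section~\ref{pure} gives an embedding theorem, on which all our lower bounds rest, and completes the proof of Theorem~A. Theorems~B and~C are proved in Sections~\ref{countable} and~\ref{values}.

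We work in ZFC, classes of groups are closed under isomorphisms, and $A$ is non-trivial from now on, the trivial case being obvious.

\section{Closed classes and co-reflections}
\label{background}

\subsection{Covers and radicals}

We take the following facts from \cite{RS01} and \cite[Section 2 and Proposition 4.1]{FR21}. For any groups $B$ and $G$ there is a \emph{cellular cover} $C_BG\to G$: the group $C_BG$ lies in $\C(B)$, and every homomorphism from a group of $\C(B)$ to $G$ lifts uniquely to $C_BG$. The kernel of the cover is central. Its image is the \emph{socle} $S_BG$, the normal subgroup generated by all the homomorphic images of $B$ in $G$.

The \emph{radical} $T_AG$ is the union of the continuous chain given by $T^0G=1$ and $T^{\alpha+1}G/T^\alpha G=S_A(G/T^\alpha G)$. It is functorial in $G$. We call $G$ \emph{radical} if $T_AG=G$, \emph{reduced} if $\Hom(A,G)$ is trivial, and \emph{acyclic} if $G\in\CA$. These three words always refer to $A$. Radical groups are closed under direct limits, extensions and quotients, so they include the acyclic groups and all the groups $T^\alpha G$. Every homomorphism from a radical group to a reduced one is trivial. Note that acyclic groups are closed under retracts, finite products and direct sums.

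\subsection{Kernels of covers}

Let $\LL$ be the class of abelian groups $K$ such that $H^1(A;K)=H^2(A;K)=0$ for the trivial action.

\begin{lemma}
\label{kernel}
Let $B$ be a radical group with the following property.
\begin{itemize}
\item[$(\dagger)$] For every extension $N\hookrightarrow X\twoheadrightarrow A$ with $N\in\C(B)$, there is a homomorphism $Y\to X$ with $Y\in\C(B)$ such that $Y\to A$ is onto and has radical kernel.
\end{itemize}
Then the kernel of $C_BG\to G$ belongs to $\LL$ for every $G$. If $\LL=\{0\}$, then $\C(B)$ is the class of all radical groups.
\end{lemma}

\begin{proof}
Let $E=C_BG$ and let $K$ be the kernel. By uniqueness of lifts, no group of $\C(B)$ maps non-trivially to $K$. By $(\dagger)$, $A$ is a quotient of such a group, so $K$ is reduced.

Given a central extension $K\hookrightarrow\tilde A\twoheadrightarrow A$, put
$$X=(E\times\tilde A)/\{(k,k^{-1}):k\in K\}.$$
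This is an extension of $A$ with kernel $E$. The first coordinate defines a homomorphism $X\to G$, and $X\times_GE\cong E\times\tilde A$. Take $Y\to X$ as in $(\dagger)$. Since $Y\to G$ lifts to $E$, the map $Y\to X$ lifts to $E\times\tilde A$, and so $Y\to A$ lifts to $\tilde A$. This lift sends the radical group $\ker(Y\to A)$ into $K$, and therefore kills it. Hence $\tilde A$ splits, and $K\in\LL$.

If $\LL=\{0\}$, then $S_BG\cong C_BG$ lies in $\C(B)$. Given $A\to G/S_BG$, apply $(\dagger)$ to the pull-back of $G$. The resulting map $Y\to G$ takes values in $S_BG$, so $A\to G/S_BG$ is trivial. Thus $G/S_BG$ is reduced, and $G=S_BG$ if $G$ is radical.
\end{proof}

\begin{corollary}
\label{quotient}
Let $Z$ be a normal subgroup of an acyclic group $E$. If $\Hom(Z,K)=0$ for all $K\in\LL$, then $E/Z$ is acyclic. Moreover, if $\LL=\{0\}$, then every radical group is acyclic.
\end{corollary}

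\begin{proof}
A cellular generator satisfies $(\dagger)$ with $Y=X$, which gives the last statement. It also follows that the lift $E\to D_A(E/Z)$ of the projection kills $Z$. So $E/Z$ is a retract of $D_A(E/Z)$.
\end{proof}

\begin{lemma}
\label{L}
If $\Hom(A,\Zp)\neq0$ for all primes $p$, then $\LL=\{0\}$. If $A_\ab$ is torsion and has an element of prime order $p$, then the groups of $\LL$ have no $p$-torsion.
\end{lemma}

\begin{proof}
Let $K\in\LL$, so that $\Hom(A_\ab,K)=\Ext(A_\ab,K)=0$. In the first case $A_\ab$ maps onto every $\Z/p$, so $K$ is torsion-free. The sequence $0\to K\xrightarrow{p}K\to K/pK\to0$ gives $\Hom(A_\ab,K/pK)=0$, whence $K=pK$. Then $K$ is a rational vector space, and it vanishes because $A_\ab$ is not torsion.

In the second case, either $A_\ab$ maps onto $\Z/p$ and the claim is clear, or $\Z/p^\infty$ is a summand of $A_\ab$. Then the outer terms of the exact sequence $\Hom(\Z/p^\infty,K)\to\Hom(\Z/p,K)\to\Ext(\Z/p^\infty,K)$ vanish.
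\end{proof}

\section{Generating classes with few groups}
\label{generating}

In this section $\kappa$ is infinite and $|A|\leq\kappa$. Put $\Sm_0=\{1,A\}$. Let $\Sm_{\alpha+1}$ consist of the free products of $\kappa$ groups of $\Sm_\alpha$, the coequalizers of pairs of homomorphisms between groups of $\Sm_\alpha$, and the extensions with kernel and quotient in $\Sm_\alpha$. Take unions at limit ordinals. The class $\Sm=\bigcup_{\alpha<\kappa^+}\Sm_\alpha$ is closed under the three operations, and its members are acyclic groups of cardinality at most $\kappa$.

We begin with a form of the reduction to small objects of \cite{CPS04,FR21}. The proof is a standard use of elementary submodels; compare \cite{CKR26}.

\begin{lemma}
\label{small}
Every subset of cardinality at most $\kappa$ of an acyclic group $G$ lies in a subgroup that belongs to $\Sm$. In particular, $G$ is a directed union of groups of $\Sm$.
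\end{lemma}

\begin{proof}
Direct limits are built from free products and coequalizers. So $G$ is the last term of a well-ordered sequence $(G_\alpha)$, each term of which is a copy of $A$, or a free product, coequalizer or extension of earlier terms. For a large regular $\chi$, take $\MM\prec H(\chi)$ of cardinality $\kappa$ that contains this sequence as an element, and includes $\kappa+1$ and the given subset.

We check by induction on $\alpha\in\MM$ that $G_\alpha\cap\MM\in\Sm$. If $G_\alpha\cong A$, then $G_\alpha\subseteq\MM$. Otherwise, the diagram that defines $G_\alpha$ can be chosen in $\MM$. For an element of $\MM$, a normal form, a preimage or an expression as a product of conjugates of relators can be found in $\MM$ whenever it exists. Hence intersecting with $\MM$ preserves the coequalizer or the extension, and turns a free product indexed by $I$ into one indexed by $I\cap\MM$.
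\end{proof}

We give $\kappa$ the discrete topology and $\kappa^\kappa$ the product topology. A \emph{parameter space} is a space homeomorphic to a closed subspace of $\kappa^\kappa$. Products and disjoint unions of at most $\kappa$ parameter spaces are parameter spaces.

\begin{lemma}
\label{compact}
A parameter space is a union of at most $\dd(\kappa)$ compact sets.
\end{lemma}

\begin{proof}
It suffices to treat $\kappa^\kappa$. Let $\Delta$ be the set of ordinals $\delta\leq\kappa$ of cofinality $\omega$. For each of them, fix an increasing sequence $(\delta_n)$ with supremum $\delta$. Put $h_\delta(\xi)=\min\{n:\xi<\delta_n\}$ for $\xi<\delta$, and $h_\delta(\xi)=0$ otherwise. An infinite subset of $\kappa$ contains a strictly increasing sequence, so some $h_\delta$ is unbounded on it. Thus, for any $g:\kappa\times\Delta\to\N$, the set
$$\{z\in\kappa^\kappa: h_\delta(z(\xi))\leq g(\xi,\delta)\text{ for all }\xi,\delta\}$$
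is a product of finite sets. These sets cover $\kappa^\kappa$ when $g$ runs over a cofinal subset of $\N^{\kappa\times\Delta}$.
\end{proof}

Let $F$ be the free group of rank $\kappa$, with the discrete topology. The next definition is a variant of the Boolean products of Universal Algebra \cite{BW79}.

\begin{definition}
A \emph{family} $G$ over a parameter space $Z$ is a collection of groups $G_z=F/R_z$, $z\in Z$, such that $\{z:w\in R_z\}$ is open for every $w\in F$. Given a profinite space $C$ and a continuous map $\zeta:C\to Z$, let $\Gamma(C,G)$ be the subgroup of $\prod_{c\in C}G_{\zeta(c)}$ represented by the locally constant maps $C\to F$. The family is \emph{acyclic} if $\Gamma(C,G)$ is acyclic for all $C$ and $\zeta$.
\end{definition}

Pull-backs of acyclic families along continuous maps are acyclic. A finite clopen partition of $C$ decomposes $\Gamma(C,G)$ as a direct product, and the openness condition gives
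\begin{equation}
\label{stalk}
G_{\zeta(c)}=\colim_{U\ni c}\Gamma(U,G),
\end{equation}
where $U$ runs over the clopen neighbourhoods of $c$.

\begin{proposition}
\label{families}
For each $\alpha<\kappa^+$ there is an acyclic family in which every group of $\Sm_\alpha$ occurs.
\end{proposition}

\begin{proof}
The groups $1$ and $A$ are acyclic families over a point, since their groups of sections are directed unions of finite powers. A disjoint union of at most $\kappa$ acyclic families is acyclic, because a compact set meets only finitely many of the pieces. This settles the case $\alpha=0$ and the limit steps.

Let $G$ be a family over $Z$ that works for $\alpha$. We may assume that the sets $O_w=\{z:w\in R_z\}$ are clopen. Indeed, let $\mathcal B$ be a base of $Z$ consisting of at most $\kappa$ clopen sets. Consider the pairs $(z,b)\in Z\times(\mathcal B\cup\{*\})^F$ such that, for each $w$, either $b(w)=*$ and $z\notin O_w$, or $z\in b(w)\subseteq O_w$. With $\mathcal B\cup\{*\}$ discrete, they form a closed subspace that maps onto $Z$. The preimage of $O_w$ is defined by $b(w)\neq *$, so the pull-back of $G$ has the required property. It now suffices to find a family for each of the three operations.

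\emph{Free products and coequalizers.} The groups $\ast_{\xi<\kappa}G_{z_\xi}$ form a family over $Z^\kappa$, once we identify $\ast_{\xi<\kappa}F$ with $F$. The coequalizers form a family over the closed subspace of $Z^2\times(F^F)^2$ given by the tuples $(z,z',u,v)$ in which $u$ and $v$ are endomorphisms of $F$ sending $R_z$ into $R_{z'}$. In both cases openness holds because a relation is a consequence of finitely many defining relations.

Each of these two families $H$ is a fibrewise direct limit of acyclic families $G^i$. The maps involved are induced by endomorphisms of $F$ that depend continuously on the parameter, so they act on sections. Let $C$ be a profinite space mapping to the parameter space. For $U\subseteq C$ clopen, the group $L(U)=\colim_i\Gamma(U,G^i)$ is acyclic. By (\ref{stalk}), the natural maps $L(U)\to\Gamma(U,H)$ become isomorphisms in the direct limit over the neighbourhoods of any point. In other words, every section of $H$ comes locally from $L$, and an element of $L(U)$ with trivial image is locally trivial. Compactness then gives
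$$\Gamma(C,H)\cong\colim_{\mathcal U}\prod_{U\in\mathcal U}L(U),$$
where $\mathcal U$ runs over the finite clopen partitions of $C$. This group is acyclic.

\emph{Extensions.} Consider the tuples $(z,z',R,i,q,s,t)\in Z^2\times2^F\times(F^F)^4$ such that $R$ is a normal subgroup, $i$ and $q$ are endomorphisms, and for all $w\in F$
\begin{gather*}
i(w)\in R\Leftrightarrow w\in R_z,\qquad w\in R\Rightarrow q(w)\in R_{z'},\qquad qi(w)\in R_{z'},\\
w^{-1}qs(w)\in R_{z'},\qquad q(w)\in R_{z'}\Rightarrow w^{-1}it(w)\in R.
\end{gather*}
These conditions are closed. They say that $G_z\hookrightarrow F/R\twoheadrightarrow G_{z'}$ is an extension, in which the maps of sets $s$ and $t$ choose preimages. Every extension of groups of $\Sm_\alpha$ arises in this way. As $s$ and $t$ are part of the parameter, they take locally constant maps to locally constant maps. Hence the three groups of sections over any $C$ form an extension too, and the family of the groups $F/R$ is acyclic.
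\end{proof}

\begin{theorem}
\label{upper}
If $|A|\leq\kappa$, then $\gamma(A)\leq\dd(\kappa)$.
\end{theorem}

\begin{proof}
For each $\alpha<\kappa^+$ take a family $G$ as in Proposition~\ref{families}, and cover its parameter space by at most $\dd(\kappa)$ compact sets $C$. Each $C$ is profinite and has at most $\kappa$ clopen subsets, so $|\Gamma(C,G)|\leq\kappa$. The free product $B$ of all these groups is acyclic, and $|B|\leq\kappa^+\cdot\dd(\kappa)=\dd(\kappa)$.

For $U\subseteq C$ clopen, $\Gamma(U,G)$ is a retract of $B$. Hence $\Sm\subseteq\C(B)$ by (\ref{stalk}), and $\C(B)=\CA$ by Lemma~\ref{small}.
\end{proof}

\section{Pure embeddings and optimality}
\label{pure}

\subsection{An embedding theorem}

To obtain lower bounds we make the kernel of an epimorphism acyclic without allowing any new short system of equations to be solved.

\begin{definition}
Let $H\leq Y$, let $\pi:Y\to G$ be a homomorphism with $\pi(H)=G$, and let $k\in\N$. We say that $H$ is \emph{$k$-pure in $Y$ over $G$} if for any $k$ pairs $(x_i,y_i)\in Y^2$ there is a map of sets $r:Y\to H$ that is the identity on $H$ and satisfies $\pi r=\pi$ and $r(x_iy_i)=r(x_i)r(y_i)$ for all $i$.
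\end{definition}

For fixed $k$, this relation is transitive and passes to unions of chains of groups $Y$. If $W$ is a finitely presented group and $\Sigma\subseteq W$ is finite, choose a finite presentation of $W$ whose generators include $\Sigma$ and whose relations have the form $xy=z$. Let $k(W,\Sigma)$ be the number of relations. Applying $r$ to the images of the generators, we obtain:

\begin{lemma}
\label{compress}
Let $H$ be $k$-pure in $Y$ over $G$, with $k\geq k(W,\Sigma)$. For every homomorphism $\phi:W\to Y$ with $\phi(\Sigma)\subseteq H$ there is a homomorphism $\phi':W\to H$ such that $\pi\phi'=\pi\phi$ and $\phi'|_\Sigma=\phi|_\Sigma$. \qed
\end{lemma}

\begin{lemma}
\label{embed}
Every group $S$ embeds in an acyclic group.
\end{lemma}

\begin{proof}
Every group embeds in a simple group, and also in a group with the integral homology of a point \cite{BDH80}. Alternating these embeddings and taking the union, we embed $S\times A$ in a simple group $N$ with $H_1N=H_2N=0$. Then $S_AN=N$, and the central extension $C_AN\to N$ splits. So $N\in\C(A)$.
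\end{proof}

The counting of triangles in the next proof is in the spirit of Dunwoody's accessibility argument \cite{Du85}.

\begin{proposition}
\label{hard}
Let $\pi:H\to G$ be an epimorphism and $k\in\N$. Then $\pi$ extends to a group $Y\geq H$ in such a way that $\ker(Y\to G)$ is acyclic and $H$ is $k$-pure in $Y$ over $G$.
\end{proposition}

\begin{proof}
Embed $S=\ker\pi$ in an acyclic group $N$. The group $M=N\times S$ contains the copies $S'=1\times S$ and $S''=\{(s,s):s\in S\}$ of $S$. Note that $S'$ is normal and $S'\cap S''=1$. Take copies $M_1,\dots,M_{k+1}$ of $M$ and form
$$H^+=H*_SM_1*_S\cdots*_SM_{k+1}*_SN,$$
where each $M_j$ is attached along $S'$ on the left and along $S''$ on the right.

The subgroup $N^+=M_1*_S\cdots*_SN$ is acyclic. Indeed, $M=N\rtimes S''$. So if $N'\geq S$ is acyclic, then $M*_{S''}N'$ is obtained from $N*N'$ by coequalizing, for each $s\in S$, the two maps $N\to N*N'$ given by conjugation by $s\in N$ and by $s\in N'$. It is therefore acyclic, and we apply this $k+1$ times.

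Extend $\pi$ to $H^+$ by making it trivial on $N^+$. It is enough to prove that $H$ is $k$-pure in $H^+$ over $G$, for we can then take as $Y$ the union of $H\leq H^+\leq H^{++}\leq\cdots$. The inclusions $S\leq N^+\leq\ker(H^+\to G)$, repeated at each step, show that $\ker(Y\to G)$ is the union of a chain of acyclic groups.

Fix $j$ and write $H^+=L*_SM_j*_SU$, where $L$ and $U$ collect the factors to the left and to the right of $M_j$. Let $\lambda_L:L*_SM_j\to H$ be the identity on $H$ and the projection to $S$ on each $M_i$. Let $\lambda_U:M_j*_SU\to H$ be trivial. Both homomorphisms commute with $\pi$.

In the Bass--Serre tree $\mathcal T_j$ of this three-factor decomposition, call a vertex \emph{outer} if it is of the form $a=g\Lambda$ with $\Lambda\in\{L,U\}$. Attach to it the set
$$E_a=(g\Lambda\times H)/\sim,\qquad (xl,h)\sim(x,\lambda_\Lambda(l)h)\quad(x\in g\Lambda,\ l\in\Lambda).$$
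The group $H$ acts freely and transitively on the right of each $E_a$, and $H^+$ acts on the left of their disjoint union. The formula $[x,h]\mapsto\pi(xh)$ defines maps $E_a\to G$.

Let $a,b$ be outer vertices at distance two. Write $a=g\Lambda$ and $b=g'\Lambda'$ with $gM_j=g'M_j$. We define a bijection $\tau_{ab}:E_b\to E_a$ as follows.
\begin{itemize}
\item If $\Lambda=\Lambda'$, put $\tau_{ab}[g',h]=[g,\lambda_\Lambda(g^{-1}g')h]$. This does not depend on the choice of $g$ and $g'$.
\item If $\Lambda=L$ and $\Lambda'=U$, the stabilizer of $(a,b)$ is $gS'g^{-1}\cap g'S''g'^{-1}$, which is trivial. For one pair in each $H^+$-orbit, choose $g,g'$ and put $\tau_{ab}[g',h]=[g,h]$. Extend equivariantly, and put $\tau_{ba}=\tau_{ab}^{-1}$.
\end{itemize}
These bijections commute with the action of $H$ and with the maps to $G$. They are equivariant under $H^+$, and $\tau_{ba}=\tau_{ab}^{-1}$ in all cases. Composing along geodesics, we define $\tau_{ab}$ for all outer vertices $a,b$. Then $\tau_{ab}\tau_{bc}=\tau_{ac}$ whenever the median of $a,b,c$ is outer.

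Let $o$ be the vertex $L$, and define $r_j:H^+\to H$ by
$$\tau_{o,xo}[x,1]=[1,r_j(x)].$$
Then $r_j$ is the identity on $H$ and $\pi r_j=\pi$. If the median of $o,xo,xyo$ is outer, then
$$[1,r_j(xy)]=\tau_{o,xo}\tau_{xo,xyo}[xy,1]=\tau_{o,xo}[x,r_j(y)]=[1,r_j(x)r_j(y)].$$

Finally, $\mathcal T_j$ is obtained from the tree $\mathcal T$ of the full decomposition by collapsing the edges that do not meet a vertex of type $M_j$, and collapsing preserves medians. So $r_j(xy)=r_j(x)r_j(y)$ unless the median of $H,xH,xyH$ in $\mathcal T$ has type $M_j$. Each pair $(x,y)$ thus excludes at most one index $j$. Given $k$ pairs, one of the $k+1$ maps $r_j$ works for all of them.
\end{proof}

\subsection{A group that attains the bound}

By a theorem of Corner \cite{Co89} (see also \cite{GM90}), a rational vector space $V$ of any infinite dimension $\kappa$ has finitely many subspaces $V_1,\dots,V_n$ such that the only linear endomorphisms preserving all of them are the scalars. We turn this into a group in the usual way. Choose distinct odd primes $q_1,\dots,q_n$. Let $A_i$ be the sum of $V_i$ and the $\Z_{(q_i)}$-span of a basis of a complement of $V_i$, and put $A=\bigcap_iA_i$. Every vector has a non-zero integer multiple in $A$, we have $2A=A$, and $\bigcap_mq_i^mA=A\cap V_i$. Hence $|A|=\kappa$, and every endomorphism of $A$ is multiplication by a rational number.

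\begin{theorem}
\label{lower}
For this group $A$ we have $\gamma(A)\geq\dd(\kappa)$.
\end{theorem}

\begin{proof}
Choose a basis $\{x_\xi,y_\xi:\xi<\kappa\}$ of $V$ inside $A$, so that $V=\bigoplus_\xi Q_\xi$ with $Q_\xi=\Q x_\xi\oplus\Q y_\xi$. For $m\in\N$ put
$$W_m=\langle u,v,t_1,\dots,t_m\mid[u,v]=t_1^2\cdots t_m^2\rangle.$$

Let $B$ be a cellular generator with $|B|\leq\gamma(A)$. For each $\alpha$ with $T^\alpha B\neq B$, choose at most $\gamma(A)$ homomorphisms $\psi:A\to B/T^\alpha B$ whose images generate $T^{\alpha+1}B/T^\alpha B$. As $B$ is radical, this gives at most $\gamma(A)$ homomorphisms in total. Since $\Z/2$ is reduced and $T^\alpha B$ is radical, $T^\alpha B$ is generated by the squares of its elements. Therefore, for each $\psi$ and $\xi$ there are a number $m=g_\psi(\xi)$ and a homomorphism $W_m\to B$ that sends $u,v$ to lifts of $\psi(x_\xi),\psi(y_\xi)$ and all the $t_i$ into $T^\alpha B$. We show that the functions $g_\psi$ are cofinal in $\N^\kappa$.

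Let $f:\kappa\to\N$. For each $\xi$, apply Proposition~\ref{hard} to an epimorphism $F_\xi\to Q_\xi$ with $F_\xi$ free, taking $k\geq k(W_m,\emptyset)$ for all $m\leq f(\xi)$. We obtain groups $Y_\xi\to Q_\xi$. The preimage $X$ of $A$ in $\bigoplus_\xi Y_\xi$ is an extension of $A$ whose kernel is a direct sum of acyclic groups, so it is acyclic.

Consequently there is a homomorphism $B\to X$ whose composite $\phi:B\to A$ is non-trivial. Take $\alpha$ such that $\phi$ kills $T^\alpha B$ but not $T^{\alpha+1}B$. For one of the chosen $\psi$, the composite $A\to B/T^\alpha B\to A$ is multiplication by some $c\neq0$.

Suppose that $m=g_\psi(\xi)\leq f(\xi)$ for some $\xi$. The composite
$$W_m\to B\to X\to Y_\xi\to Q_\xi$$
sends $u,v,t_i$ to $cx_\xi,cy_\xi,0$. By Lemma~\ref{compress}, the resulting epimorphism $W_m\to\langle cx_\xi,cy_\xi\rangle\cong\Z^2$ factors through a subgroup of $F_\xi$, which is free. So it lifts to the integral Heisenberg group. There the $t_i$ go to the infinite cyclic centre, while $[u,v]$ goes to a generator of the centre. This contradicts the relation of $W_m$. Thus $g_\psi(\xi)>f(\xi)$ for all $\xi$.
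\end{proof}

Theorems~\ref{upper} and~\ref{lower} prove Theorem~A.

\section{Countable generators}
\label{countable}

\subsection{Finitely presented approximations}

From now on $P$ and $W$, with or without decorations, denote finitely presented groups. A \emph{stage} of a homomorphism $v:P\to G$ is a factorization $P\to W\to G$. If $G$ is countable, then $v$ has an \emph{approximation}, that is, a sequence of stages $P=W_0\to W_1\to\cdots$ with direct limit $G$. Every stage of $v$ maps to some $W_n$, compatibly with the maps from $P$ and to $G$.

\begin{definition}
Let $\gamma_P(A)$ be the least infinite cardinal $\mu$ for which there are at most $\mu$ homomorphisms $b_i:P\to B_i$, with $B_i$ acyclic, such that every homomorphism from $P$ to an acyclic group factors through some $b_i$.
\end{definition}

Lemma~\ref{small} shows that $\gamma_P(A)$ exists, and that the $B_i$ can be taken countable if $A$ is countable. The next proof uses the central extension from the construction of cellular covers in \cite{CDFS09}.

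\begin{lemma}
\label{dense}
We always have $\gamma_\Z(A)\leq\gamma(A)$. If $\LL=\{0\}$ or $A_\ab$ is torsion, then $\gamma_P(A)\leq\gamma(A)$ for all $P$.
\end{lemma}

\begin{proof}
Let $B$ be a cellular generator with $|B|\leq\gamma(A)$, and let $B^{*n}$ be the free product of $n$ copies of $B$. There are at most $\gamma(A)$ homomorphisms from $P$ to groups of the form
$$B^{*n}/\langle\!\langle\,[B^{*n},\Sigma],\ \Sigma'\,\rangle\!\rangle,\qquad \Sigma,\Sigma'\subseteq B^{*n}\text{ finite}.$$
So it suffices to factor any $P\to G$, with $G$ acyclic, through an acyclic group of this form.

Let $C$ be the free product of copies of $B$ indexed by $\Hom(B,G)$, and let $R$ be the kernel of the epimorphism $C\to G$. Lift the generators of $P$ to $C$. The relators of $P$ give a finite set $\Sigma'\subseteq R$. If $P=\Z$ we take $\Sigma=\Sigma'=\emptyset$. If $\LL=\{0\}$ we take $\Sigma=\emptyset$ and use Corollary~\ref{quotient}.

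Suppose that $A_\ab$ is torsion, and let $J$ be the set of primes that are orders of its elements. Put $E=C/[C,R]$ and $K=R/[C,R]$, and let $K'$ be the $J$-torsion subgroup of $K$. As $K/K'$ is reduced, every homomorphism $B\to G$ lifts uniquely to the central extension $E/K'$. Unique lifting passes from $B$ to all of $\C(B)$, so the identity of $G$ lifts and $E/K'\cong G\times K/K'$. Then $K/K'$ is both radical and reduced, and $K=K'$.

Hence there is a product $e$ of primes of $J$ such that $\sigma^e\in[C,R]$ for all $\sigma\in\Sigma'$. Choose a finite set $\Sigma$ with $\Sigma'\subseteq\Sigma\subseteq R$, and a free factor $B^{*n}$ of $C$ containing $\Sigma$ and the lifted generators, such that all these $\sigma^e$ lie in $[B^{*n},\Sigma]$. The group $E_0=B^{*n}/\langle\!\langle[B^{*n},\Sigma]\rangle\!\rangle$ is acyclic, as it is the joint coequalizer of the identity and the conjugations by the elements of $\Sigma$. In it, $\Sigma'$ generates a finite central $J$-group $Z$. The quotient $E_0/Z$ is acyclic by Lemma~\ref{L} and Corollary~\ref{quotient}, and $P\to G$ factors through it.
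\end{proof}

The following construction will be used three times.

\begin{lemma}
\label{glue}
Let $P=W_0\to W_1\to\cdots$ have acyclic direct limit $G$, and let $v_n:W_n\to G_n$ be arbitrary homomorphisms to acyclic groups. There are an acyclic group $X$, countable if all the $G_n$ are, and homomorphisms $v:P\to X$ and $q_n:X\to G_n$ such that:
\begin{enumerate}
\item for all $n$, $q_nv$ is the composite $P\to W_n\to G_n$;
\item for every stage $P\to W\xrightarrow{v'}X$ of $v$ and all large $n$, there is $t_n:W\to W_n$, compatible with the maps from $P$, such that $q_nv'=v_nt_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $v_n$ induce a homomorphism $G\to\prod G_n/\bigoplus G_n$. Let $X$ be the pull-back of $\prod G_n$ along it. This is an extension of $G$ with kernel $\bigoplus G_n$, so it is acyclic. Let $q_n$ be the projections, and define $v$ by the maps $P\to G$ and $P\to W_n\to G_n$. For (2), factor $W\to X\to G$ through some $W_m$, compatibly with $P$. This gives $t_n$ for $n\geq m$. On each generator of $W$, the maps $q_nv'$ and $v_nt_n$ agree for almost all $n$.
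\end{proof}

\begin{definition}
A homomorphism $u:P\to H$ is \emph{nearly acyclic} if there is a homomorphism $v$ from $P$ to a countable acyclic group such that $u$ extends over every stage of $v$.
\end{definition}

If $u$ is nearly acyclic, so is its composite with any homomorphism $H\to H'$.

\begin{proposition}
\label{nearly}
Let $A$ be countable, with $\gamma_P(A)<\dd$. Every homomorphism from $P$ to an acyclic group $G$ has a stage $P\to W\to G$ in which $P\to W$ is nearly acyclic.
\end{proposition}

\begin{proof}
By Lemma~\ref{small} we may assume that $G$ is countable. Take an approximation $(W_n)$, and suppose that no $P\to W_n$ is nearly acyclic. Let $b_i:P\to B_i$ be as in the definition of $\gamma_P(A)$, with $B_i$ countable. For all $i$ and $n$ there is a stage $W_{i,n}$ of $b_i$ over which $P\to W_n$ does not extend. Put $g_i(n)=k(W_{i,n},\Sigma)$, where $\Sigma$ is the image of a finite generating set of $P$. There are fewer than $\dd$ functions $g_i$, so some $f:\N\to\N$ is bounded by none of them.

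By Proposition~\ref{hard} over the trivial group, each $W_n$ is $f(n)$-pure in an acyclic group $G_n$. The map $P\to X$ of Lemma~\ref{glue} factors through some $b_i$. Choose $n$ with $g_i(n)<f(n)$. Lemma~\ref{compress}, applied to $W_{i,n}\to B_i\to X\to G_n$, extends $P\to W_n$ over $W_{i,n}$. This is a contradiction.
\end{proof}

\begin{corollary}
\label{padic}
Let $A$ be countable, with $\gamma(A)<\dd$.
\begin{enumerate}
\item If $A_\ab$ is not torsion, then $\Hom(A,\Zp)\neq0$ for all primes $p$.
\item If $A_\ab$ has an element of prime order $p$, then $\Hom(A,\Z/p)\neq0$.
\item We have $\gamma_P(A)\leq\gamma(A)$ for all $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $a\in A$ have infinite order in $A_\ab$ in case (1), and order $p$ in $A_\ab$ in case (2). Since $\gamma_\Z(A)<\dd$, the map $\Z\to A$ given by $a$ has a nearly acyclic stage $\Z\to W$. As $W_\ab$ is finitely generated, there is a non-trivial composite $u:\Z\to W\to H$, where $H=\Zp$ in case (1) and $H$ is a finite cyclic $p$-group in case (2).

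Thus $u$ extends over all the terms $W_n$ of an approximation of some $\Z\to G$ with $G$ acyclic. The sets of extensions $W_n\to H$ form an inverse system of non-empty compact Hausdorff spaces, so $u$ extends to $G$. Hence $H$ is not reduced, which proves (1) and (2). Statement (3) follows from (1) and Lemmas~\ref{L} and~\ref{dense}.
\end{proof}

When there is a countable generator, compactness of the target can be replaced by an argument with ordinal ranks, similar to the back-and-forth ranks of Model Theory.

\begin{proposition}
\label{rank}
Let $A$ and $H$ be countable, with $\gamma(A)=\aleph_0$. Then every nearly acyclic homomorphism $P\to H$ factors through an acyclic group.
\end{proposition}

\begin{proof}
By Corollary~\ref{padic}, $\gamma_P(A)=\aleph_0$ for all $P$. For $v:P\to G$ and $u:P\to H$, define $v\leq_\alpha u$ by recursion on the ordinal $\alpha$: it holds if, for every $\beta<\alpha$ and every stage $P\to W\xrightarrow{v'}G$ of $v$, there is an extension $u':W\to H$ of $u$ with $v'\leq_\beta u'$. The condition gets stronger as $\alpha$ grows. Induction on $\alpha$ gives two further properties.
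\begin{itemize}
\item[(a)] If $qv\leq_\alpha u$ for some $q:G\to G'$, then $v\leq_\alpha u$. Indeed, a stage of $v$ gives a stage of $qv$.
\item[(b)] If $v\leq_\alpha u$ and $t:P'\to P$, then $vt\leq_\alpha ut$. Indeed, the push-out along $t$ of a stage of $vt$ is a stage of $v$.
\end{itemize}

We claim that for every $\alpha<\omega_1$, every $P$ and every nearly acyclic $u:P\to H$, there is $v:P\to X$ with $X$ countable and acyclic and $v\leq_\alpha u$. This is clear for $\alpha=0$. For $\alpha>0$, choose ordinals $\alpha_n<\alpha$ such that every $\beta<\alpha$ satisfies $\beta\leq\alpha_n$ for all large $n$. Let $P\to G$ be a map showing that $u$ is nearly acyclic, and let $(W_n)$ be an approximation of it.

By Proposition~\ref{nearly}, $W_n\to G$ has a nearly acyclic stage $W_n\to W'_n$. Since $u$ extends over $W_n'$, it has a nearly acyclic extension $u_n:W_n\to H$. By induction there are $v_n:W_n\to G_n$, with $G_n$ countable and acyclic, such that $v_n\leq_{\alpha_n}u_n$. Let $v:P\to X$ be given by Lemma~\ref{glue}. Given a stage $v'$ of $v$ and $\beta<\alpha$, take $n$ so large that $\beta\leq\alpha_n$ and $q_nv'=v_nt_n$. Then $u_nt_n$ extends $u$, and $v'\leq_\beta u_nt_n$ by (b) and (a). This proves the claim.

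Now fix a nearly acyclic $u$, and countably many maps $b_i:P\to B_i$ as in the definition of $\gamma_P(A)$, with $B_i$ countable. By the claim and (a), one of them satisfies $b_i\leq_\alpha u$ for unboundedly many $\alpha<\omega_1$, hence for all. Let $w_n:W_n\to B_i$ be an approximation of this $b_i$, and put $u_0=u$. Suppose that $w_n\leq_\alpha u_n$ for all $\alpha<\omega_1$. As $\Hom(W_{n+1},H)$ is countable, a single extension $u_{n+1}$ of $u_n$ satisfies $w_{n+1}\leq_\alpha u_{n+1}$ for all $\alpha<\omega_1$. The maps $u_n$ define an extension $B_i\to H$ of $u$.
\end{proof}

We can now prove the first part of Theorem~B.

\begin{theorem}
\label{finitary}
For any group $A$ the following are equivalent.
\begin{enumerate}
\item $\gamma(A)=\aleph_0$.
\item Every homomorphism from a finitely presented group $P$ to an acyclic group $G$ has a stage $P\to W\to G$ in which $P\to W$ factors through an acyclic group.
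\item $D_A$ preserves filtered direct limits.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Replacing $A$ by a countable cellular generator does not change the class. Then (2) follows from Corollary~\ref{padic} and Propositions~\ref{nearly} and~\ref{rank}. Assume (3), and write an acyclic group $G$ as a filtered direct limit of finitely presented groups $W_i$. Then $G=\colim D_AW_i$, so $P\to G$ factors as $P\to D_AW_i\to W_i\to G$. Again (2) holds.

Assume (2). Iterating it, any $P\to Q$ with $Q$ acyclic factors through the direct limit of a sequence $P\to P_1\to P_2\to\cdots$ in which every map factors through an acyclic group. This limit is countable and acyclic. Hence the intermediate acyclic group in (2) can be taken countable. Up to isomorphism there are countably many homomorphisms between finitely presented groups. For each one that factors through a countable acyclic group, choose such a group, and let $B$ be the free product of the chosen groups.

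For any group $G$ put $D'G=\colim_{P\to G}C_BP$, over the filtered category of finitely presented groups mapping to $G$. The functor $D'$ preserves filtered direct limits, takes values in $\C(B)$, and has a natural map $D'G\to G$. If $G$ is acyclic, every $P\to G$ has a stage in which $P\to W$ lifts to $C_BW$. By uniqueness of lifts, the composite $C_BP\to P\to C_BW$ is the map induced by $P\to W$. The two direct systems therefore have the same limit, that is, $D'G\cong G$. So $B$ is a countable cellular generator, and $C_B=D_A$.

Finally, for every $G$ we have natural maps $\sigma:D'G\to D_AG$ and $\tau:D_AG\cong D'D_AG\to D'G$ over $G$. Uniqueness of lifts gives $\sigma\tau={\rm id}$. On finitely presented groups $\sigma$ is an isomorphism, so $\tau\sigma={\rm id}$ on them, and hence on all groups by passing to the limit. Thus $D_A\cong D'$, which gives (3).
\end{proof}

\subsection{Groups of type $F_3$}

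Let $\Pi$ be a group, $K$ a $\Pi$-module and $\theta\in H^3(\Pi;K)$. We call a group $Q$ \emph{orthogonal} to $(\Pi,K,\theta)$ if $H^1(Q;K)=H^2(Q;K)=0$ for the trivial action, and $\phi^*\theta\neq0$ for every non-trivial $\phi:Q\to\Pi$.

\begin{lemma}
\label{orthogonal}
The groups orthogonal to $(\Pi,K,\theta)$ are closed under direct limits and extensions.
\end{lemma}

\begin{proof}
The first condition says that central extensions with kernel $K$ split uniquely, so it passes to direct limits. So does the second, because a non-trivial map from a direct limit is non-trivial on one of its terms.

Let $N\hookrightarrow Y\twoheadrightarrow Q$ be an extension of orthogonal groups. For any action of $Q$ on $K$, the Lyndon--Hochschild--Serre spectral sequence shows that $H^n(Q;K)\to H^n(Y;K)$ is bijective for $n\leq2$ and injective for $n=3$. This gives the first condition. If $\phi:Y\to\Pi$ satisfies $\phi^*\theta=0$, then it kills $N$. The induced map $Q\to\Pi$ pulls $\theta$ back to zero, and so it is trivial.
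\end{proof}

A crossed module $E\to G$ with kernel $K$ and cokernel $\Pi$ has a natural class $\theta\in H^3(\Pi;K)$. For $\phi:Q\to\Pi$, we have $\phi^*\theta=0$ if and only if there are an extension $E\hookrightarrow Y\twoheadrightarrow Q$ and a morphism of crossed modules $(E\to Y)\to(E\to G)$ that is the identity on $E$ and induces $\phi$ \cite[Theorem 5.2]{BM94}. This is the case if $\phi$ lifts to $G$, as one can take $Y=E\rtimes Q$.

\begin{proposition}
\label{F3}
If $A$ is a free product of groups $A_j$ of type $F_3$, then $D_A$ preserves filtered direct limits.
\end{proposition}

\begin{proof}
By functoriality and uniqueness of lifts, $D_AG\to G$ is a crossed module, natural in $G$. Each $A_j$ is orthogonal to its triple $(\Pi,K,\theta)$. Indeed, $K\in\LL$ by Lemma~\ref{kernel}, and $A_j$ is a retract of $A$. If $\phi:A_j\to\Pi$ has $\phi^*\theta=0$, the corresponding extension $Y$ is acyclic. Then $Y\to G$ lifts to $D_AG$, and $\phi$ is trivial.

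Let now $G=\colim G_i$ be a filtered direct limit, and put $E=\colim D_AG_i$. The triple $(\Pi,K,\theta)$ of the crossed module $E\to G$ is the limit of the triples $(\Pi_i,K_i,\theta_i)$. As $A_j$ is of type $F_3$, its cohomology is computed by a cochain complex that commutes with filtered direct limits of coefficients in degrees at most~$3$. Hence $H^1(A_j;K)=H^2(A_j;K)=0$. Moreover, any $\phi:A_j\to\Pi$ comes from some $\phi_i:A_j\to\Pi_i$. If $\phi^*\theta=0$, then $\phi_i^*\theta_i=0$ after increasing $i$, so $\phi$ is trivial.

By Lemma~\ref{orthogonal}, every acyclic group $Q$ is orthogonal to $(\Pi,K,\theta)$. Thus any $Q\to G$ becomes trivial in $\Pi$, and it lifts uniquely to $E$ since $H^1(Q;K)=H^2(Q;K)=0$. As $E$ is acyclic, $E=D_AG$.
\end{proof}

This completes the proof of Theorem~B.

\begin{remark}
We have avoided Lemma~4.10 and Proposition~4.17 of \cite{FR21} (numbered as in the version of September 2020), which assert that $S_B=T_A$ and $S_B=T_B$ for a cellular generator $B$. Lemma~\ref{orthogonal} shows that they fail in general. Let $A$ be the alternating group $A_5=\langle x,y\mid x^2,y^3,(xy)^5\rangle$. It is orthogonal to $(A_5,\Z/3,\theta)$ for any non-zero $\theta\in H^3(A_5;\Z/3)\cong\Z/3$. Let $G$ be the amalgam of the free group on $x,y$ with three copies of $A_5*A_5$, in which each relator is identified with an element of infinite order of one copy. Killing the three copies gives an epimorphism $G\to A_5$, so $G$ is radical. By the Mayer--Vietoris sequence, $\theta$ pulls back to zero on $G$. Hence every homomorphism from an acyclic group to $G$ becomes trivial in $A_5$, and $S_BG\neq G=T_AG=T_BG$. The existence of cellular generators is not affected.
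\end{remark}

\section{Computations for countable groups}
\label{values}

The remaining ingredient of Theorem~C is a smaller generator in the case where no prime gives an obstruction.

\begin{proposition}
\label{aleph1}
If $A$ is countable and $\Hom(A,\Zp)\neq0$ for all primes $p$, then $\gamma(A)\leq\aleph_1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L} and Corollary~\ref{quotient}, $\LL=\{0\}$ and all radical groups are acyclic. The radicals of $\Zp$ and $\Q$ are non-zero ideals, hence isomorphic to the whole groups. So $\Zp$ and $\Q$ are radical. As $\prod_p\Zp/\bigoplus_p\Zp$ is a rational vector space, $\prod_p\Zp$ is radical too. Take a countable acyclic subgroup $G$ of it containing $1=(1,1,\dots)$, and an approximation $(W_n)$ of the corresponding map $\Z\to G$. The image of $W_n$ in $G$ is free abelian of finite rank, and $1$ is divisible by no prime in it. Therefore every $\Z\to W_n$ has a retraction.

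Say that a pair $(C,c)$, with $c\in C$, \emph{covers} an element $h$ of a group $H$ if some homomorphism $C\to H$ sends $c$ to $h$. Given elements $g_n$ of countable acyclic groups $G_n$, $n\in\N$, apply Lemma~\ref{glue} to the maps $W_n\to\Z\to G_n$ defined by the retractions and the $g_n$. We obtain a single pair $(C,c)$, with $C$ countable and acyclic, that covers all the $g_n$.

Fix a presentation $A=F_0/\langle\!\langle r_0,r_1,\dots\rangle\!\rangle$ with $F_0$ countable and free. Given a pair $(C,c)$ with $C$ countable and acyclic, take copies $(C^{(n)},c^{(n)})$ of it and put
$$Y(C,c)=(F_0*C^{(0)}*C^{(1)}*\cdots)/\langle\!\langle r_n^{-1}c^{(n)}:n\in\N\rangle\!\rangle.$$
This countable group maps onto $A$, and the kernel is generated by images of $C$. So the kernel is radical, and $Y(C,c)$ is acyclic.

Define $Y_\alpha=Y(C_\alpha,c_\alpha)$ for $\alpha<\omega_1$ by recursion, choosing $(C_\alpha,c_\alpha)$ to cover all the elements of all the finite free products of copies of the groups $Y_\beta$, $\beta<\alpha$. Let $B$ be the free product of all the $Y_\alpha$, so that $|B|\leq\aleph_1$.

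By Lemma~\ref{kernel}, it suffices to check $(\dagger)$. Let $N\hookrightarrow X\twoheadrightarrow A$ be an extension with $N\in\C(B)$, and lift $F_0\to A$ to $X$. Each $r_n$ goes to an element of $N$, which lies in the image of a finite free product of groups $Y_\beta$. Some $\alpha<\omega_1$ exceeds all the indices involved, and then $(C_\alpha,c_\alpha)$ covers all these elements. This gives a homomorphism $Y_\alpha\to X$ over $A$, as required.
\end{proof}

\begin{proof}[Proof of Theorem C]
We have $\gamma(A)\leq\dd$ by Theorem~\ref{upper}. Suppose first that $A_\ab$ is not torsion. If $\Hom(A,\Z)\neq0$, then $\Z$ is a retract of $A$, and $\CA=\C(\Z)$ is the class of all groups. If $\Hom(A,\Zp)=0$ for some $p$, then $\gamma(A)=\dd$ by Corollary~\ref{padic}.

In the remaining case $\gamma(A)\leq\aleph_1$ by Proposition~\ref{aleph1}. Suppose that $\gamma(A)=\aleph_0$, and choose $\Z\to A$ that is injective into $A_\ab$. Theorem~\ref{finitary} factors it as $\Z\to Q\to W\to A$ with $Q$ acyclic. Some homomorphism $W\to\Z$ is non-trivial on the image of $\Z$, and hence on that of $Q$. This is impossible, because $\Z$ is reduced. So $\gamma(A)=\aleph_1$.

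Suppose now that $A$ is abelian and torsion, and let $J$ be the set of primes with non-zero primary component. If the component of some $p\in J$ is divisible, then $\Hom(A,\Z/p)=0$, and $\gamma(A)=\dd$ by Corollary~\ref{padic}. Otherwise, for each $p\in J$ the group $\Z/p$ is a retract of the cokernel $A/pA$, so it is acyclic. Conversely, $A$ is a directed union of iterated extensions of these groups. Hence $A$ and $\ast_{p\in J}\Z/p$ have the same acyclic class, and $\gamma(A)=\aleph_0$ by Theorem~B.
\end{proof}

\end{document}
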